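# Gumbel universality for extreme first passage times of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawley proved that the fastest of $N$ independent first passage times is asymptotically Gumbel, provided that $\mathbb P(\tau\le t)\sim At^pe^{-C/t}$. We remove this hypothesis for diffusions. We prove the Gumbel law, in total variation, for uniformly elliptic diffusions with Hölder diffusion matrix and bounded drift, and for every nonpolar closed target away from the start. We also prove it for reversible processes, with no smoothness assumptions. The proofs show that passage time densities are approximately log-convex. One of them gives a semigroup inequality that proves a conjecture of Sağlam.

## 1. Introduction

Let $X$ be a time-homogeneous strong Markov process with initial law $\mu$, killed at the time $\tau\in[0,\infty]$ when a target absorbs it. This covers hitting times and partial absorption. Put $F(t)=\mathbb P_\mu(\tau\le t)$, and assume throughout that $F(0)=0$ and $F\not\equiv0$. Let $T_{1,N}\le\dots\le T_{N,N}$ be the order statistics of $N$ independent copies of $\tau$, and write $T_N=T_{1,N}$.

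### 1.1 Previous results

The study of $T_N$ began with Weiss, Shuler and Lindenberg [17]. The best general results I know are two theorems of Lawley; see also [14] and the survey [12].

The first [10] assumes the sharp asymptotics
$$F(t)\sim At^pe^{-C/t}\qquad(t\downarrow0).\tag{L}$$
It gives a Gumbel limit in distribution for $T_N$ on the scale $C/(\log N)^2$, with extensions to $T_{k,N}$ and to moments. A variant in [10] allows $F\sim e^{-C/t+h(t)}$ under conditions on $h$, $h'$ and $h''$. These hypotheses must be checked model by model, and (L) can fail even for Brownian motion (Section 6).

The second [11] assumes only the Varadhan-type asymptotics
$$\lim_{t\downarrow0}t\log F(t)=-C,\qquad 0<C<\infty.\tag{V}$$
This condition holds very widely [11, 13]. But the conclusion is only the leading order $\mathbb E\,T_{k,N}^m\sim(C/\log N)^m$. It gives no limit law for the fluctuations, and for the variance it gives only $o((\log N)^{-2})$.

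We show that for diffusions (V) implies the full Gumbel law, and that (V) itself holds without any regularity of the target.

### 1.2 Results

For general random variables, (V) does not imply the Gumbel law (Section 6). We use either of two structural properties of $X$.

**(H) Harnack inequality near the start.** The state space is metric. There are a set $S$ with $\mu(S)=1$ and constants $R>0$, $q\in(0,1)$ with the following property. If $\operatorname{dist}(x,S)\le R$ and $0<r\le R$, then the exit time $\sigma$ from $B(x,r)$ satisfies $\sigma<\tau$ and $\operatorname{dist}(x,X_\sigma)\le r$, $\mathbb P_x$-a.s., and
$$q\,\mathbb E_x\,\varphi(\sigma+r^2,X_\sigma)\le \mathbb E_x\,\varphi(\sigma,X_\sigma)\quad\text{for all measurable }\varphi\ge0.$$

This is a form of the parabolic Harnack inequality (Section 5). It says nothing about the target, or about the motion away from $S$.

**(R) Reversibility.** For some finite measure $m$, the operators $P_tg(x)=\mathbb E_x[g(X_t);t<\tau]$ form a strongly continuous semigroup of self-adjoint contractions on $L^2(m)$. For some $\kappa>0$ and all small $s$, the measure $\mathbb P_\mu(X_s\in\cdot\,,s<\tau)$ has an $m$-density $u_s$ with $\|u_s\|_2\le s^{-\kappa}$.

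The density bound holds if $\mu$ has an $L^2$ density. It holds for every $\mu$ if the heat kernel is bounded by a power of $1/s$.

Let $\Gamma_j$ be the sum of the first $j$ terms of a sequence of independent mean-one exponential variables. Then $\log\Gamma_1$ has the Gumbel law $\mathbb P(\log\Gamma_1>x)=\exp(-e^x)$.

**Theorem 1.** *Assume (H) or (R), and assume (V). Put $a_N=C/(\log N)^2$.*

*(a) $F$ has a continuous density $f$ on $(0,\infty)$, positive near $0$. As $t\downarrow0$, locally uniformly in $x\in\mathbb R$,*
$$\frac{t^2f(t)}{F(t)}\to C,\qquad \frac{f(t+xt^2)}{f(t)}\to e^{Cx}.$$

*(b) For large $N$ define $b_N$ by $F(b_N)=1/N$. Then $b_N\sim C/\log N$, and for each fixed $k$,*
$$\Big(\frac{T_{j,N}-b_N}{a_N}\Big)_{j\le k}\longrightarrow(\log\Gamma_j)_{j\le k}\quad\text{in total variation.}$$

*(c) If $\mathbb E\,T_{N_0}<\infty$ for some $N_0$, then all moments converge in (b). In particular, with $\gamma$ Euler's constant,*
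$$\mathbb E\,T_{k,N}=b_N+\Big(\sum_{j<k}\frac1j-\gamma+o(1)\Big)a_N,\qquad \operatorname{Var}T_{k,N}\sim\frac{C^2}{(\log N)^4}\sum_{j\ge k}\frac1{j^2}.$$

*Conversely, suppose that $F>0$ on $(0,\infty)$ and that $(T_N-b_N')/a_N\to\log\Gamma_1$ in distribution for some sequence $b'_N$. Then (V) holds.*

So (V) is the exact condition for the Gumbel law on this scale. The next theorem shows that it usually need not be assumed.

**Theorem 2.** *(a) Under (R), the limit $C=-\lim_{t\downarrow0}t\log F(t)$ always exists in $[0,\infty)$. Hence Theorem 1 applies as soon as $F(t)\le e^{-c/t}$ for some $c>0$ and all small $t$.*

*(b) Let $X$ have generator $\mathcal L=\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$ on $\mathbb R^d$. Let $a$ be bounded, uniformly elliptic and uniformly Hölder, and let $b$ be bounded and measurable. Let $\tau$ be the hitting time of any closed set $\Sigma$ that is hit with positive probability, and let $\mu$ have compact support $S$ disjoint from $\Sigma$. Then (H) and (V) hold, so Theorem 1 applies, with*
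$$C=\tfrac14\,d_a(S,\Sigma^*)^2.$$
*Here $d_a$ is the Riemannian distance of $a^{-1}$, and $\Sigma^*$ is the support of the hitting distribution.*

For example, part (a) covers symmetric uniformly elliptic divergence-form diffusions with measurable coefficients, reflected in a bounded Lipschitz domain. The target may be perfectly or partially absorbing, at positive distance from the start. The required bounds on $u_s$ and $F$ follow from the standard Gaussian upper estimates.

The reversible case rests on the following inequality.

**Theorem 3.** *Let $(P_t)$ be a strongly continuous semigroup of self-adjoint, positivity preserving contractions on an $L^2$ space. Let $u,v\ge0$ have norm at most $1$, and put $M(t)=\langle u,P_tv\rangle$. For all $\alpha,\beta,t>0$,*
$$M(\alpha t)\,M(\beta t)\ge M(t)^{\lambda},\qquad \lambda=\max\{\alpha+\beta,\ \alpha^{-1}+\beta^{-1}\}.\tag{1}$$
*Consequently, unless $M\equiv0$, the function $\Phi=-\log M$ is finite on $(0,\infty)$ and satisfies*
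$$t\,|\Phi'(t)|\le\Phi(t),\qquad t^2\,\Phi''(t)\le2\,\Phi(t).\tag{2}$$

For symmetric continuous-time Markov chains, the second inequality in (2) is the near log-convexity conjectured by Sağlam [15, Conjecture 6.1], who proved related inequalities in discrete time. I know of no earlier proof.

**Ideas used from elsewhere.** Section 3 localizes and iterates a device of Korányi and Taylor [7]: subtract from a positive solution a small multiple of its time translate. Its use here is in the spirit of strong ratio limit theorems [6]. Theorem 3 uses a Markov chain version of the time-symmetric action formula for Schrödinger bridges [1, 4], whose dependence on the time horizon is studied in [2]. Entropy and time reversal also drive the arguments of [15]. Results related to the logarithmic asymptotics in Theorem 2 appear in [5, 11, 13].

## 2. From approximate log-convexity to the Gumbel law

Sections 3 and 4 show that the hypotheses of Theorem 1 imply the following property.

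**(P)** $F$ has a continuous density $f$ on $(0,\infty)$, positive near $0$. The function $\psi=-\log f$ satisfies $t\psi(t)\to C\in(0,\infty)$. There are $K,\eta_0>0$ such that, for all small $t$,
$$\psi(t+h)+\psi(t-h)-2\psi(t)\le K\sqrt h\qquad(0<h\le\eta_0t^2).\tag{3}$$

Here we deduce Theorem 1 from (P).

### Proof of (a)

Fix $B>1$ and an integer $\ell\ge\max(B,4B/\eta_0)$. For $x\in[1,B]$ put
$$\eta=x/\ell,\qquad h=\eta t^2,\qquad \delta_j=\psi(t+(j+1)h)-\psi(t+jh).$$
If $t$ is small and $|jh|\le t/2$, then (3) gives $\delta_j-\delta_{j-1}\le Kt$.

Fix $\varepsilon\in(0,1/4)$, and let $n=\lfloor\varepsilon/t\rfloor$ and $0\le i<\ell$. Compare $\delta_i$ with the averages of $\delta_j$ over $i\le j<i+n$ and over $i-n\le j<i$. For small $t$ this gives
$$\frac{\psi(t+(i+n)h)-\psi(t+ih)}n-K\varepsilon\le\delta_i\le\frac{\psi(t+ih)-\psi(t+(i-n)h)}n+K\varepsilon.$$
Since $t\psi(t)\to C$, the two quotients are $-C\eta/(1+\varepsilon\eta)+o(1)$ and $-C\eta/(1-\varepsilon\eta)+o(1)$, uniformly in $x$. As $\varepsilon$ is arbitrary, $\delta_i=-C\eta+o(1)$. Summing over $i$ gives
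$$\psi(t+xt^2)-\psi(t)=-Cx+o(1),\tag{4}$$
uniformly on compact subsets of $[1,\infty)$.

For $|x|\le B$, apply (4) at the base point $t-(B+1)t^2$, once to reach $t$ and once to reach $t+xt^2$, and subtract. This gives (4) locally uniformly on $\mathbb R$, which is the second limit in (a).

Now put $G(t)=t^2f(t)/C$. By (4),
$$F(t)-F(t-t^2)\sim(1-e^{-C})\,G(t)\sim G(t)-G(t-t^2).$$
Both $F$ and $G$ tend to $0$ at $0$. Summing along the sequence $t_0=t$, $t_{j+1}=t_j-t_j^2$, which decreases to $0$, gives $F\sim G$. This is the first limit.

### Proof of (b)

By (V), $b_N\log N\to C$, so $a_N\sim b_N^2/C$. Part (a) and $NF(b_N)=1$ give
$$Na_Nf(b_N+a_Nx)\to e^x,\qquad NF(b_N+a_Nx)\to e^x.$$
On $\{x_1<\dots<x_k\}$ the rescaled order statistics have density
$$\frac{N!}{(N-k)!}\,\big(1-F(b_N+a_Nx_k)\big)^{N-k}\prod_{j\le k}a_Nf(b_N+a_Nx_j).$$
This converges pointwise to $\exp(x_1+\dots+x_k-e^{x_k})$, the probability density of $(\log\Gamma_j)_{j\le k}$. Scheffé's argument gives convergence in total variation. In particular, any mass at $+\infty$ tends to $0$.

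### Proof of (c)

Let $Y=(T_{k,N}-b_N)/a_N$. By uniform integrability, it suffices to show $\limsup_N\mathbb E|Y|^p<\infty$ for each integer $p\ge1$.

For large $N$, we have $(\log F)'(t)\ge C/(2t^2)$ on $(0,2b_N]$. Integrating, for $0\le x\le b_N/a_N$,
$$NF(b_N-a_Nx)\le e^{-x/3},\qquad NF(b_N+a_Nx)\ge e^{x/5}.\tag{5}$$
The first bound gives $\mathbb P(Y<-x)\le e^{-x/3}$ for all $x\ge0$.

Take $k$ disjoint groups of $n=\lfloor N/k\rfloor$ searchers. If $T_{k,N}>t$, some group has no arrival by time $t$. Hence $\mathbb P(T_{k,N}>t)\le k(1-F(t))^n$, and (5) gives
$$\mathbb P(Y>x)\le k\exp\big(-e^{x/5}/(2k)\big)\qquad(0\le x\le b_N/a_N).$$

For larger $x$, put $n_0=(p+1)N_0$. Since $(1-F(t))^{N_0}\le\mathbb E\,T_{N_0}/t$, the integral $I=\int_0^\infty t^{p-1}(1-F(t))^{n_0}dt$ is finite. Then
$$\int_{b_N/a_N}^\infty x^{p-1}\,\mathbb P(Y>x)\,dx\le kI\,a_N^{-p}\,e^{-(n-n_0)F(2b_N)}.$$
This tends to $0$, because (5) and $b_N/a_N\sim\log N$ give $NF(2b_N)\ge N^{1/6}$.

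The formulas in (c) follow from the mean and variance of $\log\Gamma_k$.

### Proof of the converse

The assumed convergence gives $NF(b_N'+a_Nx)\to e^x$ for every $x$. Applied to $2N$, it gives $NF(b'_{2N})\to1/2$. By monotonicity of $F$,
$$b_N'-b_{2N}'\sim a_N\log2.$$
Since $F>0$ on $(0,\infty)$, we have $T_N\to0$ in probability, so $b_N'\to0$. Telescoping gives $b'_{2^n}\sim C/(n\log2)$. Also $\log F(b'_{2^n})\sim-n\log2$. Monotonicity of $F$ now gives (V). ∎

## 3. The Harnack case

**Proposition 4.** *(H) and (V) imply (P).*

The idea is that, on every small time scale, the law of $\tau$ has a negative binomial convolution factor.

**Step 1: factorization.** Let $\nu_x$ be the law of $\tau$ under $\mathbb P_x$, restricted to $[0,\infty)$ and viewed as a measure on $\mathbb R$. Put $\nu=\int\nu_x\,\mu(dx)$. For a finite signed measure $\zeta$, write $\Theta_s\zeta(A)=\zeta(A-s)$.

Let $s_0=R^2/4$, fix $0<h\le s_0$, and set
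$$n=\Big\lfloor\frac R{2\sqrt h}\Big\rfloor,\qquad D=\frac{\mathrm{Id}-q\Theta_h}{1-q}.$$
The operator $D$ preserves total mass and commutes with translations.

For $x,r,\sigma$ as in (H), the strong Markov property gives $\nu_x=\mathbb E_x[\Theta_\sigma\nu_{X_\sigma}]$. Hence $D^j\nu_x=\mathbb E_x[\Theta_\sigma D^j\nu_{X_\sigma}]$ for all $j\ge0$. Applying (H) to $\varphi(s,z)=D^j\nu_z(A-s)$ gives the implication
$$D^j\nu_z\ge0\ \text{ whenever }\operatorname{dist}(x,z)\le r\quad\Longrightarrow\quad D^j\nu_x\ge q\,\Theta_{r^2}D^j\nu_x.\tag{6}$$

Use (6) with $r=\sqrt h$. By induction on $j$, we get $D^j\nu_x\ge0$ whenever $\operatorname{dist}(x,S)\le R-j\sqrt h$. In particular, $D^n\nu_z\ge0$ whenever $\operatorname{dist}(z,S)\le R/2$.

Now use (6) with $x\in S$, any $r\le R/2$, and $j=0$ or $j=n$, and integrate against $\mu$. We find that $\zeta=D^n\nu$ is a nonnegative measure of mass at most $1$, and that
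$$\nu\ge q\Theta_s\nu,\qquad\zeta\ge q\Theta_s\zeta\qquad(0<s\le s_0).\tag{7}$$
Averaging $q\zeta(A)\le\zeta(A+s)$ over $s\in(0,s_0]$ gives $\zeta(A)\le M_0|A|$, where $M_0=1/(qs_0)$. The same bound holds for $\nu$. So $\nu$ and $\zeta$ have densities $f$ and $g$ with values in $[0,M_0]$.

Inverting $D^n$ by its power series gives
$$f(t)=\sum_{j\ge0}w_j\,g(t-jh)\quad\text{a.e.},\qquad w_j=\binom{j+n-1}{j}q^j(1-q)^n.\tag{8}$$
Here $(w_j)$ is the law of a sum $Z$ of $n$ independent geometric variables, each positive with probability $q$.

**Step 2: continuity and size of $f$.** The ratios $w_{j+1}/w_j=q(j+n)/(j+1)$ are nonincreasing, so $(w_j)$ is unimodal. By (8),
$$\|f(\cdot+h)-f\|_{L^\infty}\le2M_0\max_jw_j.$$
The right side tends to $0$ as $h\downarrow0$, by the central limit theorem for $Z$. Thus mollifications of $f$ converge in $L^\infty$, and we may take $f$ continuous.

By (7), $f(t+s)\ge qf(t)$ for $0\le s\le s_0$. Hence, for small $t$,
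$$\frac{qF(t)}t\le f(t)\le\frac{F(t+t^2)}{qt^2}.$$
Together with (V), this gives $t\log f(t)\to-C$.

**Step 3: approximate log-convexity.** For $j\ge1$,
$$\frac{w_{j+1}w_{j-1}}{w_j^2}=\frac{j(j+n)}{(j+1)(j+n-1)}\ge\frac j{j+1}.$$
Put $J=qn/2$. Since $Z$ dominates a Binomial$(n,q)$ variable, Chernoff's bound gives $\mathbb P(Z<J)\le e^{-qn/8}$. By (8) and Cauchy–Schwarz, for a.e. $t$,
$$\sqrt{f(t+h)f(t-h)}\ge\sum_{j\ge J}\sqrt{w_{j+1}w_{j-1}}\;g(t-jh)\ge\frac{\big(f(t)-M_0e^{-qn/8}\big)_+}{\sqrt{1+1/J}}.$$
By continuity, the inequality between the outer terms holds for every $t$.

Put $c=qR/32$. Since $n\ge R/(4\sqrt h)$, both $qn/8$ and $J$ are at least $c/\sqrt h$. Take $\eta_0=(c/4C)^2$. If $t$ is small and $h\le\eta_0t^2$, then
$$f(t)\ge e^{-2C/t}\ge e^{-c/(2\sqrt h)},\qquad\text{so}\qquad M_0e^{-qn/8}\le\sqrt h\,f(t).$$
Therefore
$$\psi(t+h)+\psi(t-h)-2\psi(t)\le\log(1+\sqrt h/c)-2\log(1-\sqrt h),$$
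which gives (3). ∎

## 4. The reversible case

### 4.1 Proof of Theorem 3

**Step 1: matrices.** Let $P_t=e^{tQ}$, where $Q$ is a finite symmetric negative semidefinite matrix with nonnegative off-diagonal entries. By scaling we may take $t=1$. By continuity we may assume that all entries of $u$ and $v$ are positive.

For $s\in[0,1]$ define the positive vectors
$$u_s=e^{sQ}u,\qquad v_s=e^{(1-s)Q}v,\qquad\rho_s=\frac{u_sv_s}{M(1)},\qquad r_s=\sqrt{\rho_s},$$
with products and roots taken entrywise. Each $\rho_s$ is a probability vector. Suppressing $s$, put
$$c_{xy}=r(x)Q_{xy}r(y),\qquad\eta_{xy}=\log\frac{v_s(y)}{r(y)}-\log\frac{v_s(x)}{r(x)},\qquad j_{xy}=\sinh\eta_{xy}.$$
Then $c$ is symmetric, $j$ is antisymmetric, and $c_{xy}e^{\eta_{xy}}=u_s(x)Q_{xy}v_s(y)/M(1)$. It follows that
$$\partial_s\rho(x)=-2\sum_yc_{xy}j_{xy}.$$
Also $I_s:=-\sum_{x,y}c_{xy}=-\langle r_s,Qr_s\rangle\ge0$.

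Fix $\theta>0$. Put $z_s=e^{\theta(1-s)Q}v$, $\xi_s=\log(z_s/r_s)$ and $\xi_{xy}=\xi_s(y)-\xi_s(x)$. Using $\sum_x\partial_s\rho(x)=0$ and symmetrizing in $x,y$, we obtain
$$\begin{aligned}\frac d{ds}\sum_x\rho_s\xi_s&=\sum_{x,y}c_{xy}\big(j_{xy}\xi_{xy}-\theta\cosh\xi_{xy}\big)\\&\le\theta I_s+\sum_{x\ne y}c_{xy}\Lambda_\theta(j_{xy}),\end{aligned}\tag{9}$$
where
$$\Lambda_\theta(j)=\max_{\xi\in\mathbb R}\big[j\xi-\theta(\cosh\xi-1)\big]=\int_0^{|j|}\operatorname{arsinh}(y/\theta)\,dy.$$
For $\theta=1$ we have $\xi_{xy}=\eta_{xy}$, which is the maximizer, so (9) is an equality.

By Jensen's inequality,
$$\log M(\theta)=\log\sum_xuz_0\ge\sum_x\rho_0\log\frac{uz_0}{\rho_0}=\sum_x\rho_0\xi_0-\sum_x\rho_0\log\frac{r_0}u.$$
Again there is equality for $\theta=1$. Combining this with the integral of (9) over $[0,1]$ gives
$$\Phi(\theta)\le B+\theta\int_0^1I_s\,ds+\int_0^1\sum_{x\ne y}c_{xy}\Lambda_\theta(j_{xy})\,ds,\tag{10}$$
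with equality for $\theta=1$. Here
$$B=\frac12\sum_x\rho_0\log\frac{\rho_0}{u^2}+\frac12\sum_x\rho_1\log\frac{\rho_1}{v^2},$$
and $B\ge0$ because $\sum u^2\le1$ and $\sum v^2\le1$. None of $B$, $I_s$, $c$, $j$ depends on $\theta$.

Add (10) for $\theta=\alpha$ and $\theta=\beta$. We have $2\le\lambda$ and $\alpha+\beta\le\lambda$. Since $\operatorname{arsinh}$ is increasing and concave on $[0,\infty)$ and vanishes at $0$,
$$\operatorname{arsinh}(y/\alpha)+\operatorname{arsinh}(y/\beta)\le2\operatorname{arsinh}(\lambda y/2)\le\lambda\operatorname{arsinh}y\qquad(y\ge0).$$
Thus $\Lambda_\alpha+\Lambda_\beta\le\lambda\Lambda_1$. Comparing term by term gives $\Phi(\alpha)+\Phi(\beta)\le\lambda\Phi(1)$, which is (1).

**Step 2: general semigroups.** Inequality (1) is preserved under pointwise limits of $M$. Let $Q_h=(P_h-\mathrm{Id})/h$. By the spectral theorem, $e^{tQ_h}\to P_t$ strongly as $h\downarrow0$. So it suffices to treat $e^{tQ_h}$ for fixed $h$.

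Let $\Pi$ be the orthogonal projection onto the span of the indicators of finitely many disjoint sets of finite positive measure. These subspaces are directed by inclusion and have dense union, so $\Pi\to\mathrm{Id}$ strongly along this net. As $Q_h$ is bounded, the exponential series gives
$$\langle\Pi u,e^{t\Pi Q_h\Pi}\,\Pi v\rangle\to\langle u,e^{tQ_h}v\rangle.$$
In the basis of normalized indicators, $\Pi Q_h\Pi$ is a matrix as in Step 1. The vectors $\Pi u$ and $\Pi v$ are nonnegative and have norm at most $1$. This proves (1).

**Step 3: derivatives.** Taking $\alpha=\beta$ in (1) shows that $M$ is positive everywhere on $(0,\infty)$ if it is positive somewhere. It also gives
$$\Phi(\alpha t)\le\max(\alpha,\alpha^{-1})\,\Phi(t).$$
By the spectral theorem, $M$ is smooth on $(0,\infty)$. Letting $\alpha\to1$ from both sides gives the first inequality in (2).

Taking $\alpha=1+\varepsilon$ and $\beta=1-\varepsilon$ gives
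$$\Phi(t+\varepsilon t)+\Phi(t-\varepsilon t)-2\Phi(t)\le\frac{2\varepsilon^2}{1-\varepsilon^2}\,\Phi(t).$$
Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives the second. ∎

### 4.2 Application to passage times

**Proposition 5.** *Under (R), $C=-\lim_{t\downarrow0}t\log F(t)$ exists in $[0,\infty)$. If $C>0$, then (P) holds.*

*Proof.* For small $s$ and $t>s$, we have $1-F(t)=\langle u_s,P_{t-s}1\rangle$, with $u_s$ as in (R). So $F$ is smooth on $(0,\infty)$.

Put $g_s=-\partial_sP_s1$. Then $g_s\ge0$, because $P_s1$ is nonincreasing in $s$. The spectral theorem gives $\|g_s\|_2\le\|1\|_2/s\le s^{-2}$ for small $s$. The density $f=F'$ satisfies
$$s^{\kappa+2}f(r+2s)=\big\langle s^\kappa u_s,\,P_r(s^2g_s)\big\rangle\qquad(r>0).\tag{11}$$
For each fixed small $s$, Theorem 3 applies to this function of $r$. Since $f\not\equiv0$ and $s$ can be arbitrarily small, $f>0$ on $(0,\infty)$.

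Put $\psi=-\log f$, $A_0=2\kappa+4$ and $y(t)=\psi(t)+A_0\log(1/t)$. Apply (2) to (11), differentiating in $r$ with $s$ fixed. Then set $s=t^2$ and $r=t-2t^2$. For small $t\le1/4$ this gives $y\ge0$ and
$$t(1-2t)\,|\psi'(t)|\le y(t),\qquad t^2(1-2t)^2\,\psi''(t)\le2y(t).\tag{12}$$

By the first inequality,
$$(ty)'=y+t\psi'-A_0\ge-\frac{2ty}{1-2t}-A_0\ge-4ty-A_0.$$
Thus the nonnegative function $e^{4t}(ty+A_0/4)$ is nondecreasing near $0$. So $ty$, and with it $t\psi$, has a limit $C\in[0,\infty)$ as $t\downarrow0$. Integrating $f(t)=e^{-(C+o(1))/t}$ gives $t\log F(t)\to-C$. (When $C=0$, use $F\le1$ for the upper bound.)

The second inequality in (12) now gives $\psi''(t)\le K_1t^{-3}$ near $0$, for some constant $K_1$. For $h\le t^2$ and small $t$, the left side of (3) is therefore at most $8K_1h^2t^{-3}\le8K_1\sqrt h$. ∎

This completes the proofs of Theorem 1 and Theorem 2(a).

## 5. Proof of Theorem 2(b)

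In this section $X$ denotes the unkilled diffusion.

### Condition (H)

Choose $R$ with $3R<\operatorname{dist}(S,\Sigma)$, and let $x,r,\sigma$ be as in (H). The inequality in (H) compares two finite measures, so it suffices to test it on $0\le\varphi\in C_c^\infty(\mathbb R\times\mathbb R^d)$.

By the $L^p$ theory of the parabolic Dirichlet problem [9, Ch. IV] and the Itô–Krylov formula,
$$v(t,y)=\mathbb E_y\,\varphi(\sigma-t,X_\sigma)$$
is a nonnegative strong solution of $\partial_tv=\mathcal Lv$ in $\mathbb R\times B(x,r)$. For such solutions, the Krylov–Safonov Harnack inequality [8] gives
$$q\,v(-r^2,x)\le v(0,x).$$
The constant $q\in(0,1)$ depends only on $d$, the ellipticity bounds and $R\|b\|_\infty$. This is (H).

### Condition (V)

**Removing the drift.** By Girsanov's theorem, the laws with and without drift are equivalent on each finite time interval. Hence $\Sigma^*$ does not depend on $b$. The Girsanov density and its inverse have all moments bounded for $t\le1$. By Hölder's inequality, the two distribution functions satisfy $F_b\le c_pF_0^{1/p}$ and $F_0\le c_pF_b^{1/p}$ on $(0,1]$, for every $p>1$. So we may assume $b=0$.

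We use three standard facts about the transition density $p_t$. Balls now refer to $d_a$.

1. $4t\log p_t(x,z)\to-d_a(x,z)^2$ as $t\downarrow0$, locally uniformly (Varadhan [16]).
2. $p_t(x,z)$ is uniformly bounded for $t$ in a compact subset of $(0,\infty)$ [3, Ch. 1].
3. $\sup_x\mathbb P_x\big(\sup_{r\le s}d_a(x,X_r)\ge\varepsilon\big)\le c_1e^{-c_2\varepsilon^2/s}$, by the exponential martingale inequality.

Let $L=d_a(S,\Sigma^*)\in(0,\infty)$, and fix $0<\varepsilon<L$.

**Upper bound.** On $\{\tau\le t\}$, the process almost surely reaches distance $L$ from $X_0$ by time $t$. By the strong Markov property and fact 3, for small $t$,
$$F(t)\le2\,\mathbb P_\mu\big(|d_a(X_0,X_t)-L|\le\varepsilon\big).$$
Fact 1 gives $\limsup_{t\downarrow0} t\log F(t)\le-(L-\varepsilon)^2/4$.

**Lower bound.** Choose $x_0\in S$ and $y_0\in\Sigma^*$ at distance $L$. Let $\chi_s(z)$ be the $\mathbb P_z$-probability of visiting $\Sigma\cap\overline B(y_0,\varepsilon)$ during $[0,s]$.

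Since $y_0\in\Sigma^*$, this set is visited with positive $\mathbb P_\mu$-probability during some interval $[t_1,t_2]\subset(0,\infty)$. Cover that interval by intervals of length $s$. For each small $s$ we then find $t_*\in[t_1,t_2]$ with $\mathbb E_\mu\chi_s(X_{t_*})\ge c_3s$, where $c_3>0$ does not depend on $s$.

By fact 3, $\chi_s=o(s)$ uniformly outside $B(y_0,2\varepsilon)$. Fact 2 then gives, for small $s$,
$$\int_{B(y_0,2\varepsilon)}\chi_s(z)\,dz\ge c_4s.$$
Therefore
$$F(t+t^2)\ge\mathbb E_\mu\chi_{t^2}(X_t)\ge c_4t^2\,\mu(B(x_0,\varepsilon))\inf_{x\in B(x_0,\varepsilon),\ z\in B(y_0,2\varepsilon)}p_t(x,z).$$
Fact 1 gives $\liminf_{t\downarrow0} t\log F(t)\ge-(L+3\varepsilon)^2/4$. Letting $\varepsilon\downarrow0$ proves (V). ∎

## 6. Examples

**Condition (L) fails for smooth initial data.** Take Brownian motion with generator $\partial_x^2$ and target $\{0\}$. Let $\mu$ have any density in $C_c^\infty(0,\infty)$, and put $L=\min\operatorname{supp}\mu$. Theorem 2(b) applies with $C=L^2/4$. Since $\operatorname{erfc}z\le e^{-z^2}$ for $z\ge0$,
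$$F(t)\le e^{-C/t}\int e^{-L(x-L)/(2t)}\,\mu(dx).$$
The density vanishes to infinite order at $L$, so the integral is $O(t^p)$ for every $p$. Thus (L) fails, although the Gumbel law holds.

**No universal formula for $b_N$ exists.** Let $\omega:(0,1]\to(0,\infty)$ be continuous, with $t\omega(t)\to0$ as slowly as we like. Take Brownian motion in $\mathbb R^3$ with generator $\Delta$, started at $0$. Let $\Sigma$ consist of the polar point $e_1$ and the closed balls with centres $(1+1/j)e_1$, $j\ge1$, and radii
$$0<r_j\le\min\Big\{\frac1{2j},\ 2^{-j}\inf_{0<t\le1}e^{1/(4jt)-\omega(t)}\Big\}.$$
The probability of hitting the $j$th ball by time $t$ is
$$\frac{r_j}{1+1/j}\operatorname{erfc}\Big(\frac{1+1/j-r_j}{\sqrt{4t}}\Big)\le r_j\,e^{-1/(4t)-1/(4jt)}.$$
Summing over $j$ gives $F(t)\le e^{-1/(4t)-\omega(t)}$ for $t\le1$. Each single ball bounds $F$ from below, so (V) holds with $C=1/4$, and Theorem 1 applies. However,
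$$b_N\log N-C\ge b_N\,\omega(b_N).$$
So $b_N\log N$ can approach $C$ arbitrarily slowly. The scale and the law of the fluctuations are universal, but the centring is universal only to leading order.

**Condition (V) alone is not enough.** The distribution function
$$F(t)=\exp\big(-1/t+\tfrac12\sin(1/t)\big)$$
satisfies (V) with $C=1$. A Gumbel limit with scale $a_N$ and centring $b_N'$ would force $\sin(1/b_N'-x)-\sin(1/b_N')\to0$ for every $x$. The choices $x=\pi$ and $x=\pi/2$ show that this is impossible. So Theorem 1 needs some structural hypothesis such as (H) or (R).

## References

1. Y. Chen, T. Georgiou, M. Pavon, On the relation between optimal transport and Schrödinger bridges: a stochastic control viewpoint, *J. Optim. Theory Appl.* 169 (2016).
2. G. Conforti, L. Tamanini, A formula for the time derivative of the entropic cost and applications, arXiv:1912.10555.
3. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
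4. I. Gentil, C. Léonard, L. Ripani, About the analogy between optimal transport and minimal entropy, arXiv:1510.08230.
5. M. Hino, J. Ramírez, Small-time Gaussian behavior of symmetric diffusion semigroups, *Ann. Probab.* 31 (2003).
6. J. F. C. Kingman, S. Orey, Ratio limit theorems for Markov chains, *Proc. Amer. Math. Soc.* 15 (1964).
7. A. Korányi, J. C. Taylor, Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces, *Proc. Amer. Math. Soc.* 94 (1985).
8. N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, *Math. USSR Izv.* 16 (1981).
9. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
10. S. D. Lawley, Distribution of extreme first passage times of diffusion, *J. Math. Biol.* 80 (2020); arXiv:1910.12170.
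11. S. D. Lawley, Universal formula for extreme first passage statistics of diffusion, *Phys. Rev. E* 101 (2020); arXiv:1909.09883.
12. S. D. Lawley, Competition of many searchers, arXiv:2310.02157.
13. L. Li, S. Lou, On hitting time distributions of Markov processes with sub-Gaussian heat kernel bounds, arXiv:2608.16170.
14. J. B. Madrid, S. D. Lawley, Competition between slow and fast regimes for extreme first passage times of diffusion, arXiv:2004.05414.
15. M. Sağlam, Near log-convexity of measured heat in (discrete) time and consequences, FOCS 2018; arXiv:1808.06717.
16. S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, *Comm. Pure Appl. Math.* 20 (1967).
17. G. H. Weiss, K. E. Shuler, K. Lindenberg, Order statistics for first passage times in diffusion processes, *J. Stat. Phys.* 31 (1983).
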